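\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{$L^p$ cohomology and pinching: a proof by test forms%
\footnote{Keywords: $L^p$ cohomology, torsion, negative curvature, homogeneous
space. Mathematics Subject Classification: 43A15, 53C20, 53C30, 58A14.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\const}{\mathrm{const.}\,}

\begin{document}
\maketitle

\begin{quote}\small
ABSTRACT. We give a short proof of Pansu's theorems on the torsion in $L^p$
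cohomology of pinched negatively curved manifolds, and on the optimal pinching
of certain homogeneous spaces. Torsion is detected by one pair of compactly
supported forms, stretched horizontally and vertically. The same pair works
for critical and non-critical exponents.
\end{quote}

\section{Introduction}

\subsection{Motivation: optimal pinching}

Let $-1\le\delta<0$. Call a Riemannian manifold \emph{$\delta$-pinched} if it
is complete and simply connected and if, after a constant rescaling of the
metric, its sectional curvature satisfies $-1\le K\le\delta$. How much can
$\delta$ be lowered within a quasiisometry class? P.~Pansu \cite{P08} found
homogeneous spaces for which it cannot be lowered at all.

Throughout, $m=n-1$. Given $0<\lambda_1\le\dots\le\lambda_m$, let $G_\lambda$
be $\R\times\R^m$ with the metric
\[
dt^2+\sum_{i=1}^m e^{2\lambda_it}\,dx_i^2 .
\]
This is a left invariant metric on a semi-direct product $\R\ltimes\R^m$. Its
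curvature operator is diagonal on the coordinate planes, with eigenvalues
$-\lambda_i^2$ and $-\lambda_i\lambda_j$, so that
$-\lambda_m^2\le K\le-\lambda_1^2$ (compare \cite{He}). If all $\lambda_i$ are
$1$, it is real hyperbolic space $\R H^n$. For $2\le\mu\le n-1$ and
$-1<\delta<0$, let $G_{\mu,n,\delta}$ be the space where $\mu-1$ of the
$\lambda_i$ equal $1$ and the other $n-\mu$ equal $\sqrt{-\delta}$. It is
$\delta$-pinched.

\begin{theo}[Pansu]\label{main}
If $\delta'<\delta$, no $\delta'$-pinched manifold is quasiisometric to
$G_{\mu,n,\delta}$.
\end{theo}

The first theorem of \cite{P08} is the case of $G_{2,4,-1/4}$, whose metric is
$dt^2+e^{2t}(dx^2+dy^2)+e^{4t}dz^2$ up to scale. Our purpose is to give a
simpler proof of Theorem \ref{main} and of the two results behind it, Theorems
A and B below.

\subsection{$L^p$ cohomology}

Let $M$ be a complete oriented Riemannian manifold of dimension $n$. Let
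$1<p<\infty$ and $p'=p/(p-1)$. We write $\Omega^{k,p}(M)$ for the Banach space
of $L^p$ $k$-forms whose distributional differential is in $L^p$. A \emph{test
form} is a smooth form with compact support. Test forms are dense in
$\Omega^{k,p}(M)$: by completeness one can truncate with functions of small
gradient, and then mollify.

The cohomology of $(\Omega^{*,p}(M),d)$ is denoted by $H^{*,p}(M)$. Its
\emph{torsion} is
\[
T^{k,p}(M)=\overline{d\Omega^{k-1,p}(M)}\,/\,d\Omega^{k-1,p}(M),
\]
the closure being taken in $L^p$. Thus $T^{k,p}(M)=0$ means that $d$ has
closed range, or equivalently that $H^{k,p}(M)$ is Hausdorff.

\subsection{Torsion and curvature}

Put $\q(n,\delta,k)=1+\frac{n-k-1}{k}\sqrt{-\delta}$.

\begin{theoA}[Pansu]
Let $M$ be a complete simply connected $n$-manifold with
$-1\le K\le\delta<0$, and let $2\le k\le n$. Then $T^{k,p}(M)=0$ for
$1<p<\q(n,\delta,k-1)$, and $H^{k,p}(M)=0$ for $1<p\le\q(n,\delta,k)$.
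\end{theoA}

\begin{theoB}[Pansu]
Let $2\le k\le n-1$.
\begin{enumerate}
\item $T^{k,p}(\R H^n)\ne0$ if and only if $p=\frac{n-1}{k-1}$.
\item If $-1<\delta<0$, then $T^{k,p}(G_{k,n,\delta})\neq0$ whenever
\[
\q(n,\delta,k-1)<p<1+\frac{1+(n-1-k)\sqrt{-\delta}}{k-2+\sqrt{-\delta}} .
\]
\end{enumerate}
\end{theoB}

We obtain both parts of Theorem B from one statement. For
$I\subset\{1,\dots,m\}$, put $\lambda_I=\sum_{i\in I}\lambda_i$. Let $w_j$ be
the sum of the $j$ smallest $\lambda_i$, let $W_j$ be the sum of the $j$
largest, and let $h=\lambda_1+\dots+\lambda_m$.

\begin{theoC}
For $2\le k\le n-1$ and $p>1$,
\[
T^{k,p}(G_\lambda)\ne0\quad\Longleftrightarrow\quad
w_{k-1}\le \frac hp\le W_{k-1}.
\]
\end{theoC}

\subsection{Earlier work}

Theorem A refines a result of H.~Donnelly and F.~Xavier \cite{DX}. Pansu
proves it by integrating forms along a Busemann flow. M.~Bourdon and B.~R\'emy
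have reworked this method \cite{BR23,BR25}, and they point out in
\cite[\S2.1]{BR25} that contraction in degree $k-1$ alone gives the Hausdorff
property. M.~Stern \cite{St} has another proof, based on $p$-harmonic forms.
Section \ref{vanishing} is Pansu's argument in a shortened form, and we claim
no new idea there.

Most of \cite{P08} is devoted to Theorem B, which builds on \cite{KS}. There
one constructs a closed $L^p$ form of non-compact support. Its class is shown
to be non-zero by Hahn--Banach duality (after V.~Gol'dshtein and M.~Troyanov
\cite{GT}), and to be torsion by a vanishing theorem for reduced cohomology.
The construction rests on ``robust'' torsion classes, made of radial functions
with logarithmic corrections, for which polynomial growth has to be balanced
against exponential decay. \emph{Critical} exponents, those with
$h/p=\lambda_I$ for some $I$ with $k-1$ elements, need a second construction.
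Finally, the vanishing for large $p$ in B.1 needs Poincar\'e duality.

None of these steps is used here. What we keep from \cite[\S\S3.5--3.8]{P08}
is the idea of splitting an exact form on $\R^m$ according to weights, of
truncating the pieces in the variable $t$, and of pairing with a form
$\chi(t)\,dt\wedge dv$. The novelty lies in the proof, and we claim no
priority for the statement of Theorem C. The non-critical exponents inside the
interval are covered by \cite[Proposition 27]{P08}, even for non-diagonal
derivations, and further computations appear in \cite{P99}.

\subsection{Method}

We never construct a torsion class. If $d$ has closed range, the linking
number $\int d\alpha\wedge\psi$ of two test forms is bounded by
$C\|d\alpha\|_p\|d\psi\|_{p'}$, and it is enough to contradict this bound. We
write down a pair for which $d\psi$ has three terms. Two of them contain $dt$,
and become small when $\psi$ is stretched in the $t$ direction. The third has
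one more horizontal degree, and becomes small when both forms are stretched in
the $\R^m$ directions. Neither stretching changes the linking number.

Theorems A, B and C use only standard tools: Cartan's formula, the open
mapping theorem and Jacobi field comparison. To deduce Theorem \ref{main} we
quote, as \cite{P08} does, the quasiisometry invariance of $L^p$ cohomology.

\section{Vanishing of torsion}\label{vanishing}

\subsection{Primitives along a flow}

Let $M$ be complete, and let $b$ be a $C^2$ function on $M$ with
$|\nabla b|=1$. The flow $\phi_s$ of $\xi=\nabla b$ is complete and $C^1$. It
satisfies $b\circ\phi_s=b+s$, so it preserves $\xi$, $db$ and $\xi^\perp$. Let
$\sigma_1\ge\dots\ge\sigma_m$ be the singular values of $d\phi_s$ on
$\xi^\perp$. The Jacobian of $\phi_s$ is $\sigma_1\cdots\sigma_m$. If $\theta$
is a $j$-form with $\iota_\xi\theta=0$, then
$|\phi_s^*\theta|\le\sigma_1\cdots\sigma_j\,|\theta|\circ\phi_s$. A change of
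variables gives
\begin{equation}\label{N}
\|\phi_s^*\theta\|_p^p\le N_j(s)\,\|\theta\|_p^p,\qquad\text{where}\quad
N_j(s)=\sup_M\frac{(\sigma_1\cdots\sigma_j)^{p}}{\sigma_1\cdots\sigma_m}.
\end{equation}

\begin{prop}\label{flow}
Let $1\le k\le m$. Assume that $N_{k-1}(s)\le e^{-\eta s}$ for some $\eta>0$
and all $s\ge0$. Then $T^{k,p}(M)=0$. If also $N_k(s)\le1$ for all $s\ge 0$,
then $H^{k,p}(M)=0$.
\end{prop}

\begin{proof}
By \eqref{N}, the operator
\[
B\omega=-\int_0^\infty\phi_s^*\iota_\xi\omega\,ds
\]
is bounded from $L^p$ $k$-forms to $L^p$ $(k-1)$-forms. Cartan's formula
\[
\phi_t^*\omega-\omega=d\int_0^t\phi_s^*\iota_\xi\omega\,ds
+\int_0^t\phi_s^*\iota_\xi d\omega\,ds
\]
holds in the sense of distributions for test forms, hence by density on
$\Omega^{k,p}(M)$. So, for every closed $L^p$ $k$-form $\omega$,
\begin{equation}\label{limit}
\omega-dB\omega=\lim_{t\to+\infty}\phi_t^*\omega
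\qquad\text{in the sense of distributions.}
\end{equation}

Since $b\circ\phi_t=b+t$, the pull-backs of a compactly supported form vanish
on any given compact set for large $t$. Hence $\omega=dB\omega$ when $\omega$
is the differential of a test form. This identity passes to $L^p$ limits, so
by density it holds on all of $\overline{d\Omega^{k-1,p}(M)}$. It shows that
$B\omega\in\Omega^{k-1,p}(M)$ is a primitive of $\omega$. Thus $T^{k,p}(M)=0$.

Assume also that $N_k\le1$. Any $k$-form splits orthogonally as
$\theta+db\wedge\theta'$ with $\iota_\xi\theta=0$ and $\iota_\xi\theta'=0$. By
\eqref{N}, the operators $\phi_t^*$, $t\ge0$, are uniformly bounded on $L^p$
$k$-forms. Approximating $\omega$ in $L^p$ by compactly supported forms, we
get $\phi_t^*\omega\to0$ in $L^p_{\rm loc}$. By \eqref{limit}, every closed
$L^p$ $k$-form is equal to $dB\omega$.
\end{proof}

\subsection{Proof of Theorem A}

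Put $a=\sqrt{-\delta}$ and let $b$ be a Busemann function. We use the
classical comparison theorem for horospheres \cite[\S\S2--3]{HI}: if
$-1\le K\le-a^2$, then $b$ is $C^2$, $|\nabla b|=1$, and
\[
e^{as}|v|\le|d\phi_s(v)|\le e^{s}|v|\qquad(v\perp\nabla b,\ s\ge0).
\]
So every $\sigma_i$ lies in $[e^{as},e^s]$. For $1\le j\le m$, this gives
\[
N_j(s)=\sup_M\frac{(\sigma_1\cdots\sigma_j)^{p-1}}{\sigma_{j+1}\cdots\sigma_m}
\le e^{(j(p-1)-(m-j)a)s}=e^{j(p-\q(n,\delta,j))s}.
\]
Both ranges of $p$ in the theorem are empty if $k=n$. For $k\le m$ we have
$\q(n,\delta,k)<\q(n,\delta,k-1)$, and both assertions follow from Proposition
\ref{flow}.\qed

\subsection{The case of semi-direct products}

\begin{cor}\label{outside}
Let $2\le k\le m$. If $h/p>W_{k-1}$ or $h/p<w_{k-1}$, then
$T^{k,p}(G_\lambda)=0$.
\end{cor}

\begin{proof}
For $b=t$, the singular values are the $e^{\lambda_is}$, and
$N_{k-1}(s)=e^{(pW_{k-1}-h)s}$. For $b=-t$, they are the $e^{-\lambda_is}$,
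and $N_{k-1}(s)=e^{(h-pw_{k-1})s}$. Apply Proposition \ref{flow}.
\end{proof}

\section{Examples with non-zero torsion}

\subsection{A linking inequality}

The next lemma is the elementary direction of the duality in \cite{GT}. It is
also an $L^p$ analogue of Arnold's bound of helicity by energy \cite{Ar}.

\begin{lemma}\label{link}
If $T^{k,p}(M)=0$, there is a constant $C$ such that, for all test forms
$\alpha$ of degree $k-1$ and $\psi$ of degree $n-k$,
\begin{equation}\label{linking}
\Bigl|\int_M d\alpha\wedge\psi\Bigr|\le C\,\|d\alpha\|_p\,\|d\psi\|_{p'}.
\end{equation}
\end{lemma}

\begin{proof}
The range of $d$ is closed. By the open mapping theorem, $d\alpha=d\beta$ for
some $\beta\in\Omega^{k-1,p}(M)$ with $\|\beta\|_p\le C\|d\alpha\|_p$. Then
$\int d\alpha\wedge\psi=\pm\int\beta\wedge d\psi$, and H\"older's inequality
concludes.
\end{proof}

\subsection{Construction of the test forms}

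On $G_\lambda$ the volume element is $e^{ht}dt\,dx$, and
$|dx_I|=|dt\wedge dx_I|=e^{-\lambda_It}$. Hence a form
$\theta=F(t)g(x)\,dx_I$, or $\theta=F(t)g(x)\,dt\wedge dx_I$, satisfies
\begin{equation}\label{norm}
\|\theta\|_q^q=\int_\R|F(t)|^q\,e^{(h-q\lambda_I)t}\,dt\ \int_{\R^m}|g|^q\,dx .
\end{equation}

We begin with a special case. It is not used in the sequel, but it already
provides all the torsion that Theorem \ref{main} requires.

\begin{example}\label{critical}
\emph{Critical exponents.} Let $2\le k\le m$, $|I|=k-1$ and $\lambda_I=h/p$.
The complement $J$ of $I$ has $\lambda_J=h/p'$. Fix non-zero functions
$f\in C_c^\infty(\R^m)$ and $F\in C_c^\infty((1,2))$, and put
\[
\alpha=F(t/S)\,f\,dx_I,\qquad\psi=F'(t/S)\,f\,dx_J .
\]
Then $\int d\alpha\wedge\psi=\pm\int (F')^2\int f^2$ for all $S>0$. In
\eqref{norm}, the terms of $d\alpha$ and $d\psi$ that contain $dt$ have weight
$1$. The others have weight at most $e^{-\lambda_1t}$, and are supported in
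$\{t\ge S\}$. So $\|d\alpha\|_p=O(S^{-1/p'})$ and
$\|d\psi\|_{p'}=O(S^{-1/p})$ as $S\to\infty$, and \eqref{linking} fails.
\end{example}

\begin{prop}\label{inside}
Let $2\le k\le m$. If $w_{k-1}\le h/p\le W_{k-1}$, then
$T^{k,p}(G_\lambda)\neq0$.
\end{prop}

\begin{proof}
Put $\ell=n-k\ge 1$, so that $(k-1)+\ell=m$.

\medskip\noindent\emph{Forms on $\R^m$.}
Consider the sets $I_r=\{r,\dots,r+\ell-1\}$, for $1\le r\le k$. The
hypothesis reads
\[
\lambda_{I_1}=h-W_{k-1}\le h/p'\le h-w_{k-1}=\lambda_{I_k}.
\]
So there is an $r<k$ with $\lambda_{I_r}\le h/p'\le\lambda_{I_{r+1}}$. Let
$L=I_r\cap I_{r+1}$, which has $\ell-1$ elements. Choose
$f\in C_c^\infty(\R^m)$ equal to $x_rx_{r+\ell}$ near the origin. Put
$u=f\,dx_L$, and split its differential as $du=\gamma_-+\gamma_+$, where
\[
\gamma_-=\sum_{i\le r}\partial_if\,dx_i\wedge dx_L,\qquad
\gamma_+=\sum_{i\ge r+\ell}\partial_if\,dx_i\wedge dx_L .
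\]
Since the $\lambda_i$ are non-decreasing,
\begin{equation}\label{weights}
\lambda_I\le h/p'\ \text{ for each $dx_I$ in }\gamma_-,\qquad
\lambda_I\ge h/p'\ \text{ for each $dx_I$ in }\gamma_+ .
\end{equation}
Near the origin, $d\gamma_-=dx_{r+\ell}\wedge dx_r\wedge dx_L\ne0$. Let
$v=*d\gamma_-$, where $*$ is the Euclidean Hodge star. It is a test form of
degree $k-2$ on $\R^m$, and by Stokes' formula
\begin{equation}\label{pairing}
\int_{\R^m}dv\wedge\gamma_-=\pm\int_{\R^m}|d\gamma_-|^2\ne0 .
\end{equation}

For a form $\theta$ on $\R^m$ and $R>0$, let $\theta^R$ be its pull-back under
$x\mapsto x/R$. This operation commutes with $d$, and preserves
\eqref{weights} and the integral \eqref{pairing}. It multiplies the
$L^q(\R^m)$ norm of each coefficient of a $j$-form by $R^{m/q-j}$.

\medskip\noindent\emph{Forms on $G_\lambda$.}
Fix a smooth function $\chi\ge0$ on $\R$, supported in $[-2,2]$ and equal to
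$1$ on $[-1,1]$. For $S\ge2$, let $\rho(t)=\chi(t/S)$, and define
\[
\alpha=-\chi(t)\,dt\wedge v^R,\qquad
\psi=\rho\,\gamma_-^R+\one_{t>0}\,d\rho\wedge u^R .
\]
Since $d\rho$ vanishes near $t=0$, these are test forms, of degrees $k-1$ and
$n-k$. Using $du=\gamma_-+\gamma_+$, we find
\[
d\alpha=\chi\,dt\wedge dv^R,\qquad
d\psi=\one_{t<0}\,d\rho\wedge\gamma_-^R-\one_{t>0}\,d\rho\wedge\gamma_+^R
+\rho\,d\gamma_-^R .
\]
On the support of $d\alpha$ we have $\psi=\gamma_-^R$. Therefore
\[
\int_{G_\lambda}d\alpha\wedge\psi=\int_\R\chi\,dt\int_{\R^m}dv\wedge\gamma_-
\]
is a non-zero number which depends on neither $R$ nor $S$.

\medskip\noindent\emph{Estimates.}
Below, ``const.'' is independent of $R$ and $S$, and $c(S)$ is independent of
$R$. We apply \eqref{norm} to each component. First,
\[
\|d\alpha\|_p\le\const R^{m/p-(k-1)} .
\]
By \eqref{weights}, the weight $e^{(h-p'\lambda_I)t}$ is at most $1$ on
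$\{t<0\}$ for the components of $\gamma_-$, and at most $1$ on $\{t>0\}$ for
those of $\gamma_+$. Also $\|\rho'\|_{L^{p'}(\R)}=\const S^{-1/p}$. So the
first two terms of $d\psi$ have $L^{p'}$ norm at most
$\const S^{-1/p}R^{m/p'-\ell}$. In the third term, $d\gamma_-$ has degree
$\ell+1$, so its norm is at most $c(S)R^{m/p'-\ell-1}$. As
$m/p+m/p'=(k-1)+\ell$, we obtain
\[
\|d\alpha\|_p\,\|d\psi\|_{p'}\le\const\Bigl(S^{-1/p}+\frac{c(S)}R\Bigr).
\]
The right-hand side is arbitrarily small if we choose first $S$ and then $R$
large. Hence \eqref{linking} fails for every $C$, and Lemma \ref{link} gives
$T^{k,p}(G_\lambda)\neq0$.
\end{proof}

Corollary \ref{outside} and Proposition \ref{inside} together prove Theorem C.

\subsection{Proof of Theorem B}

For $\R H^n$ we have $h=n-1$ and $w_{k-1}=W_{k-1}=k-1$. Theorem C gives the
first assertion.

For $G_{k,n,\delta}$, with $a=\sqrt{-\delta}$, we have
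\[
h=k-1+(n-k)a,\qquad W_{k-1}=k-1,\qquad w_{k-1}\le k-2+a .
\]
By Theorem C, $T^{k,p}(G_{k,n,\delta})\ne0$ whenever
\begin{equation}\label{interval}
\q(n,\delta,k-1)=\frac h{k-1}\ \le\ p\ \le\ \frac h{k-2+a}
=1+\frac{1+(n-1-k)a}{k-2+a}.
\end{equation}
This is the second assertion, with both endpoints included.\qed

\subsection{Proof of Theorem \ref{main}}

We quote two general facts. Let $M$ and $N$ be quasiisometric, complete,
simply connected manifolds of pinched negative curvature.
\begin{enumerate}
\item Their ideal boundaries are homeomorphic spheres
\cite[Chapter III.H.3]{BH}, so $\dim M=\dim N$.
\item For all $k$ and $1<p<\infty$, $H^{k,p}(M)$ and $H^{k,p}(N)$ are
isomorphic as topological vector spaces. See \cite[\S8]{Gr}, and
\cite{P95,P17} for proofs; see also the appendix of \cite{BR23}.
\end{enumerate}

Suppose that $N$ is $\delta'$-pinched, with $\delta'<\delta$, and
quasiisometric to $G_{\mu,n,\delta}$. Then $\dim N=n$, and after rescaling we
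may assume that $-1\le K_N\le\delta'$. Take $p=\q(n,\delta,\mu-1)$. Since
$\mu<n$, we have $1<p<\q(n,\delta',\mu-1)$, so $H^{\mu,p}(N)$ is Hausdorff by
Theorem A. But $H^{\mu,p}(G_{\mu,n,\delta})$ is not Hausdorff, by
\eqref{interval} (or by Example \ref{critical}, with
$I=\{i:\lambda_i=1\}$). This contradicts the second fact.\qed

\end{document}
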